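\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpartir,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lk}{\blacksquare}
\newcommand{\key}[1]{\langle #1\rangle}
\newcommand{\lock}[1]{\mathsf{lock}_{#1}.\,}
\newcommand{\open}[1]{\mathsf{open}\,#1.\,}
\newcommand{\un}[2]{[\mathsf{open}\,#1/#2]}
\newcommand{\clo}{\mathsf{lock}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\prd}[1]{{\textstyle\prod_{(#1)}}}

\title{A Short Proof of Adjointness for a Tiny Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of dependent adjointness in Riley's type theory
  with a tiny object: the equivalence exchanges two binders. The proof
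  needs none of the metatheory of the system. We also show that the
  counit operation of the system is not total, and give a repair in
  which admissibility reduces to the ordinary substitution lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

An object $\T$ is \emph{tiny} if the functor $(\T\to-)$ has a right
adjoint $\surd$~\cite{yetter}. This adjoint is used to classify
differential forms in synthetic differential geometry~\cite{lawvere} and
fibrations in cubical models of type theory~\cite{lops}.
Riley~\cite{riley} adds it to Martin-L\"of Type Theory. His contexts
contain \emph{locks}, with $\Gamma,\lk$ standing for $\T\to\Gamma$, and a
variable behind a lock is used by supplying a \emph{key} $t:\T$, written
$x\key{t}$. The main result is that $\surd$ is an adjoint internally,
\[
  \surd((\T\to A)\to B)\;\simeq\;(A\to\surd B),
\]
even when $A$ is open and $B$ depends on $A$~\cite[Proposition
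3.14]{riley}. Riley expands each round trip and evaluates the nested unit
and counit operations that appear. The typing of these operations is
treated in an appendix, by two inductions and five commutation lemmas.

Our proof starts from the observation that the contexts
\begin{equation}\label{eq:contexts}
  \Gamma,\ a:A,\ \lk
  \qquad\text{and}\qquad
  \Gamma,\ \lk,\ h:\prd{t:\T}A\key{t}
\end{equation}
hold the same data. In one direction we write $h(s)$ for $a\key{s}$, and
in the other we write $\lambda t.\,a\key{t}$ for $h$. An element of either
side of the equivalence is a body under two binders, and the equivalence
exchanges the binders. One round trip is then the $\eta$-rule for
functions and the other is the $\beta$-rule. The only calculation with
keys is a two-line table, which also shows that the maps are well typed.

This argument takes place in Riley's own calculus and does not use his
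appendix. That turns out to matter. The recursion defining the counit can
diverge on well-typed input, so its admissibility~\cite[Proposition
A.3]{riley} is false as stated. We prove admissibility for a modified
calculus instead, in which the two contexts of~\eqref{eq:contexts} are
identical.

\paragraph{Related Work.}
The statement of adjointness and the two maps are Riley's. So is the
informal reading of keys as arguments, which also underlies his
type-checker. His rules follow the pattern of dependent right
adjoints~\cite{dra} and FitchTT~\cite{fitchtt}. Internal equivalences of
the same shape are known for adjoint modalities in MTT
(\cite[Proposition 3.4]{transpension}, \cite[Section 10.4]{mtt}), and in
category theory~\cite[\S3]{fhm}. We use none of these results.

The repair combines two existing ideas. Nuyts and
Devriese~\cite[Section 2.1]{transpension} point out, for affine shape
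variables, that a telescope can be quantified one entry at a time, and
they state the naturality of transpension as an equation. Quantifying
entries in this way is a form of Miller's raising~\cite{miller}. Modal
binders that carry a pending substitution are familiar from Bierman and
de Paiva~\cite{bdp}. We have not seen the divergence of the counit noted
before.

\paragraph{Contributions.}
\begin{itemize}
\item After recalling the calculus in Sections~\ref{sec:contexts}
  and~\ref{sec:type}, we prove dependent adjointness at full strength in
  Section~\ref{sec:adj}. The proof of the main result ends there.
\item In Section~\ref{sec:diverge} we exhibit a divergent counit. In
  Section~\ref{sec:exp} we give the modified calculus and prove
  admissibility for it, without any commutation lemmas for the unit and
  counit.
\end{itemize}

\paragraph{Terminology.}
We write $=$ for identity of syntax up to renaming of bound names, and
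$\equiv$ for judgemental equality. Keys are listed by position. Riley's
postfix eliminator is written here as a prefix binder $\open{i}r$.

\section{Contexts and Variables}\label{sec:contexts}

We recall the rules of~\cite[Section 2]{riley}. The base theory has
$\Pi$-types with $\beta$ and $\eta$, universes $\U$ whose levels we
suppress, and a closed type $\T:\U$. Contexts and telescopes are lists of
variables $x:A$ and named locks $\lk_L$. Erasing the types gives a
\emph{scope}.

\paragraph{Variable Usage.}
A variable takes one key for each lock to its right. If
$\vec K$ lists the locks of $\Gamma'$, the rule is
\begin{mathpar}
  \inferrule*[left=var]
  {\Gamma,x:A,\Gamma'\vdash \vec t:\T}
  {\Gamma,x:A,\Gamma'\vdash x\key{\vec t\,}:A[\vec t/\vec K]}
\end{mathpar}
Here $[\vec t/\vec K]$ is the first of three operations on terms. Each
acts under a telescope $\Theta$ and commutes with all term formers, with
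$\Theta$ growing as binders are passed. Below, $\vec L$ lists the locks of
$\Theta$, the keys for those locks are $\vec k$, and a prime on a term
denotes a recursive call. On a variable not covered by a displayed
clause, an operation just recurses into the keys.

\paragraph{The Counit.}
Given terms $\vec t:\T$ in $\Gamma,\Gamma'$, one for each of the locks
$\vec K$ of $\Gamma'$, the counit passes from scope $\Gamma,\Theta$ to
scope $\Gamma,\Gamma',\Theta$:
\begin{equation}\label{eq:counit}
  x\key{\vec j,\vec k}[\vec t/\vec K]
  = x\key{\vec j',\ \vec t\,[\vec k'/\vec L],\ \vec k'}
  \qquad (x\in\Gamma).
\end{equation}
If $\Gamma'$ has no locks, this is weakening and changes nothing.

\paragraph{Substitution.}
Given $b:B$ in $\Gamma$, substitution passes from $\Gamma,y,\Theta$ to
$\Gamma,\Theta$:
\begin{equation}\label{eq:subst}
  y\key{\vec k}[b/y]=b[\vec k'/\vec L].
\end{equation}

\paragraph{The Unit.}
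For $i:\T$, the unit passes from $\Gamma,i,\lk_K,\Theta$ to
$\Gamma,\Theta$:
\begin{equation}\label{eq:unit}
  i\key{t,\vec k}\un{i}{K}=t',
  \qquad
  x\key{\vec j,t,\vec k}\un{i}{K}=x\key{\vec j',\vec k'}
  \quad (x\in\Gamma).
\end{equation}

An operation is \emph{admissible} if it preserves derivable judgements.
We assume neither admissibility nor termination. A rule is used only when
the operations occurring in it have been evaluated.

\section{The Amazing Right Adjoint}\label{sec:type}

The rules for $\surd$ are the following.
\begin{mathpar}
  \inferrule{\Gamma,\lk_L\vdash A:\U}{\Gamma\vdash\surd_L A:\U}
  \and
  \inferrule{\Gamma,\lk_L\vdash a:A}{\Gamma\vdash\lock{L}a:\surd_L A}
  \and
  \inferrule{\Gamma,i:\T\vdash r:\surd_L A}
            {\Gamma\vdash\open{i}r:A\un{i}{L}}
  \\
  \open{i}\lock{L}a\equiv a\un{i}{L}
  \and
  r\equiv\lock{L}\open{i}r[i/L]
\end{mathpar}
We use $\beta$-rules as they are displayed in~\cite{riley}, without typing
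premises. Corollary~\ref{cor:typed} gives a version with typed equality.

\subsection{Adjointness}\label{sec:adj}

Call a term \emph{plain} if it binds no locks. The two translations
between the contexts of~\eqref{eq:contexts} are as follows.
\begin{itemize}
\item A plain term $b$ in scope $\Gamma,a,\lk_L$ gives a plain term $b^h$
  in scope $\Gamma,\lk_K,h$. Replace each $a\key{s}$ by $h(s^h)$,
  including inside keys, and read $K$ for $L$.
\item A plain term $c$ in scope $\Gamma,\lk_K,h$ gives a plain term
  $c[\hat a/h]$ in scope $\Gamma,a,\lk_L$. Here
  $\hat a=\lambda t.\,a\key{t}$, and we read $L$ for $K$.
\end{itemize}

\begin{proposition}[Dependent adjointness]\label{prop:adj}
  Assume $A:\U$ and $B:A\to\surd\,\U$. Put $H=\prd{t:\T}A\key{t}$ and
  $C=\open{i}B\key{i}(a\key{i})$, so that $C^h=\open{i}B\key{i}(h(i))$.
  Then there is an equivalence
  \[
    \Phi:\surd_K\prd{h:H}C^h\;\longrightarrow\;\prd{a:A}\surd_L C
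  \]
  with inverse $\Psi$, where
  \[
    \Phi(r)=\lambda a.\,\lock{L}(\open{i}r\key{i})(\hat a),
    \qquad
    \Psi(f)=\lock{K}\lambda h.\,\open{k}f\key{k}(h(k)).
  \]
  Both composites are judgementally equal to the identity.
\end{proposition}

This is~\cite[Proposition 3.14]{riley} with its abbreviations unfolded.
The non-dependent form is the case of a constant family $B$. The proof
rests on the fact that the eliminator computes $b^h$.

\begin{lemma}\label{lem:table}
  If $b$ is plain in scope $\Gamma,a,\lk_L$, and $h,k$ are fresh, then
  \[
    b[k/K][h(k)/a]\un{k}{L}=b^h,
  \]
  and all three operations terminate. In particular, if $a$ does not
  occur in $b$, then $b[k/K]\un{k}{L}=b$.
\end{lemma}
\begin{proof}
  The successive scopes are $(\Gamma,\lk_K,h,k,a,\lk_L)$, then
  $(\Gamma,\lk_K,h,k,\lk_L)$, then $(\Gamma,\lk_K,h)$. We use induction on
  $b$, writing $s_1,s_2,s_3$ for the successive images of a subterm $s$.
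  The operations commute with term formers. A variable bound inside $b$
  has no keys and is unchanged. For $x\in\Gamma$ and for $a$,
  clauses~\eqref{eq:counit}--\eqref{eq:unit} give
  \[
    \begin{array}{lclclcl}
      x\key{\vec j,s}&\mapsto&x\key{\vec j_1,k\key{s_1},s_1}
        &\mapsto&x\key{\vec j_2,k\key{s_2},s_2}
        &\mapsto&x\key{\vec j_3,s_3},\\[2pt]
      a\key{s}&\mapsto&a\key{s_1}
        &\mapsto&h\key{s_2}(k\key{s_2})
        &\mapsto&h(s_3).
    \end{array}
  \]
  By induction $s_3=s^h$ and $\vec j_3=\vec j^{\,h}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adj}]
  Both $C$ and $C^h$ are types, since $B\key{i}:A\key{i}\to\surd\,\U$ and
  both $a\key{i}$ and $h(i)$ have type $A\key{i}$. By the lemma,
  $\open{i}r\key{i}$ has type $\prd{h:H}C^h$, so the body of $\Phi$ has
  type $C^h[\hat a/h]\equiv C$. The body of $\Psi$ has type
  $C[k/K][h(k)/a]\un{k}{L}=C^h$.

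  The same two uses of the lemma, now following the $\beta$-rules, show
  that the maps exchange binders. For plain $b$ and $c$,
  \begin{equation}\label{eq:swap}
    \Phi(\lock{K}\lambda h.\,c)\equiv\lambda a.\,\lock{L}c[\hat a/h],
    \qquad
    \Psi(\lambda a.\,\lock{L}b)\equiv\lock{K}\lambda h.\,b^h.
  \end{equation}
  By the $\eta$-rules, the variables $r$ and $f$ have these forms, with
  $c=(\open{i}r\key{i})(h)$ and $b=\open{i}f\key{i}(a\key{i})$. So
  $\Psi\Phi$ merely replaces $h$ in $c$ by $\lambda t.\,h(t)$, which is
  equal to $h$ by $\eta$. And $\Phi\Psi$ merely replaces $a\key{i}$ in $b$
  by $\hat a(i)$, which is equal to $a\key{i}$ by $\beta$.
\end{proof}

\section{Admissibility}

\subsection{A Divergent Counit}\label{sec:diverge}

Clause~\eqref{eq:counit} is not structurally recursive, because it calls
the counit on $\vec t$ with keys that it has just computed. This is a real
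obstacle. Let $\Gamma$ be the context
$z:\T,\ g:\surd(\T\to\T)\to\T$. The following judgements are derivable,
and they are the premises of an instance of the counit rule:
\begin{align*}
  \Gamma&\vdash g\bigl(\lock{N}\lambda c.\,z\key{z\key{c}}\bigr):\T,\\
  \Gamma,\lk_K,u:\T&\vdash
    g\key{u}\bigl(\lock{N}\lambda c.\,z\key{c,z\key{c,c}}\bigr):\T.
\end{align*}
Call the two terms $r_0$ and $t_0$.

\begin{proposition}
  The computation of $r_0[t_0/K]$ does not terminate. Moreover, no total
  operation on finite terms commutes with the term formers and satisfies
  the clauses for the counit.
\end{proposition}
\begin{proof}
  Keys count as subterms, and $z$ is the first variable of every scope
  considered, lying to the left of all inserted locks. A \emph{knot} in a
  term $r$ is a subterm $z\key{\dots,n}$ that lies under a lock binder of
  $r$ and whose last key $n$ contains $z$. Both $r_0$ and $t_0$ contain
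  knots.

  A counit sends subterms to subterms and occurrences of $z$ to
  occurrences of $z$. Under a lock binder, the last key of $z$ remains
  last. Hence a counit sends knots to knots.

  Suppose that $r[\vec t/\vec K]$ is a finite term, where $r$ and some
  entry $t$ of $\vec t$ both contain knots. Choose such an instance whose
  result is smallest. Let $z\key{\vec j,\vec k}$ be a knot of $r$, split
  as in~\eqref{eq:counit}. The list $\vec k$ is nonempty, and its last
  entry $n$ contains $z$. By~\eqref{eq:counit}, $n'$ contains the image of
  $t$ under some counit, so $n'$ contains a knot. Again
  by~\eqref{eq:counit}, $t[\vec k'/\vec L]$ is a proper subterm of
  $r[\vec t/\vec K]$. Since $t$ and the entry $n'$ of $\vec k'$ contain
  knots, this is a smaller instance, a contradiction.
\end{proof}

\subsection{Locks as Exponentials}\label{sec:exp}

To repair this we stop substitutions at lock binders. We also take the
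identification in~\eqref{eq:contexts} as the definition of a lock, which
removes locks and keys from the primitive syntax. The result is the
\emph{exponential calculus}. Its contexts, variables and substitutions
are those of ordinary type theory, and its equality is typed.

\paragraph{Exponentials.}
A substitution $\sigma:\Gamma\to\Delta$ gives a term
$\Gamma\vdash\sigma(x):A[\sigma]$ for each $x:A$ in $\Delta$. Composition
is defined by $(\rho\sigma)(x)=\rho(x)[\sigma]$. Put
\[
  \ev_t(x)=x(t),\qquad
  (\lambda i.\sigma)(x)=\lambda i.\,\sigma(x),\qquad
  \rho^\T=\lambda i.(\rho\,\ev_i).
\]
The context $\Delta^\T$ is obtained by replacing each entry $x:A$ of
$\Delta$ by $x:\prd{t:\T}A[\ev_t]$.

\paragraph{The Type Former.}
The new terms are $\surd(A;\sigma)$, $\clo(a;\sigma)$ and $\open{i}r$. In
the first two, all variables of $A$ and $a$ are bound, and a further
substitution acts on $\sigma$ alone. In the rules, all contexts are well
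formed, $\Delta^\T\vdash A:\U$, and $\Delta^\T\vdash a:A$ whenever $a$
appears.
\begin{mathpar}
  \inferrule*[left=form]{\sigma:\Gamma\to\Delta}
    {\Gamma\vdash\surd(A;\sigma):\U}
  \and
  \inferrule*[left=intro]{\sigma:\Gamma\to\Delta}
    {\Gamma\vdash\clo(a;\sigma):\surd(A;\sigma)}
  \and
  \inferrule*[left=elim]
    {\sigma:(\Gamma,i:\T)\to\Delta\\ \Gamma,i:\T\vdash r:\surd(A;\sigma)}
    {\Gamma\vdash\open{i}r:A[\lambda i.\sigma]}
  \and
  \inferrule*[left=beta]{\sigma:(\Gamma,i:\T)\to\Delta}
    {\Gamma\vdash\open{i}\clo(a;\sigma)\equiv a[\lambda i.\sigma]
      :A[\lambda i.\sigma]}
  \and
  \inferrule*[left=eta]
    {\sigma:\Gamma\to\Delta\\ \Delta\vdash r:\surd(A;\id)}
    {\Gamma\vdash r[\sigma]\equiv\clo(\open{i}r[\ev_i];\sigma)
      :\surd(A;\sigma)}
\end{mathpar}
We add congruence rules and, for $\sigma:\Gamma\to\Delta'$ and
$\rho:\Delta'\to\Delta$, the naturality equations
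\begin{equation}\label{eq:nat}
  \surd(A;\rho\sigma)\equiv\surd(A[\rho^\T];\sigma):\U,
  \qquad
  \clo(a;\rho\sigma)\equiv\clo(a[\rho^\T];\sigma):\surd(A;\rho\sigma).
\end{equation}
We need two routine facts, which are proved in
Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:subst}
  Weakening and substitution preserve derivable judgements. Equal
  substitutions take a well-typed term to equal terms.
\end{lemma}

\begin{lemma}\label{lem:exp}
  If $\Delta$ is a context, then so is $\Delta^\T$, and
  $\ev_i:(\Delta^\T,i:\T)\to\Delta$. If $\sigma:(\Gamma,i:\T)\to\Delta$,
  then $\lambda i.\sigma:\Gamma\to\Delta^\T$. Moreover
  $\ev_i\,(\lambda i.\sigma)\equiv\sigma$ and
  $\lambda i.\ev_i\equiv\id$. Consequently $\rho:\Gamma\to\Delta$ gives
  $\rho^\T:\Gamma^\T\to\Delta^\T$.
\end{lemma}

\paragraph{Locks and Keys.}
Riley's notation is now a system of abbreviations:
\[
  (\Gamma,\lk)=\Gamma^\T,\quad
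  x\key{t_1,\dots,t_n}=x(t_n)\cdots(t_1),\quad
  \surd_L A=\surd(A;\id),\quad
  \lock{L}a=\clo(a;\id).
\]
A substitution $\sigma$ lifts along a telescope $\Theta$ to
$\sigma_\Theta$, starting from $\sigma$ and using
\[
  \sigma_{\Theta,x:A}=(\sigma_\Theta,x/x),
  \qquad
  \sigma_{\Theta,\lk}=(\sigma_\Theta)^\T.
\]
In the first case the entry $x:A$ becomes $x:A[\sigma_\Theta]$. Call the
resulting telescope $\Theta[\sigma]$. We define the counit, substitution
and unit to be the lifts of the following three substitutions:
\[
  \kappa_{\vec t}:(\Gamma,\Gamma')\to\Gamma,\qquad
  (\id,b/y):\Gamma\to(\Gamma,y:B),\qquad
  \lambda i.\id:\Gamma\to(\Gamma,i:\T)^\T,
\]
where $\kappa_{\vec t}(x)=x(t_n)\cdots(t_1)$ for $x\in\Gamma$.

\begin{proposition}\label{prop:adm}
  In the exponential calculus, the three operations are total. They are
  admissible on telescopes, types, terms and equations. The rules of
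  Sections~\ref{sec:contexts} and~\ref{sec:type} all hold. The clauses
  defining the operations, including commutation with term formers, hold
  as judgemental equalities on well-typed terms.
\end{proposition}
\begin{proof}
  Ordinary substitution is total. Suppose $\Gamma'$ has $n$ locks. By
  induction on $\Gamma'$, an entry $x:A$ of $\Gamma$ has type
  $\prd{t_n:\T}\cdots\prd{t_1:\T}A[\kappa_{\vec t}]$ in $\Gamma,\Gamma'$.
  This gives both \textsc{var} and the typing of $\kappa_{\vec t}$. By
  Lemmas~\ref{lem:subst} and~\ref{lem:exp}, the other two substitutions
  are well typed, and so are $\Theta[\sigma]$ and $\sigma_\Theta$ whenever
  $\sigma$ is. Admissibility is now Lemma~\ref{lem:subst}. The rules of
  Section~\ref{sec:type} are the cases $\sigma=\id$ of the new rules.

  The operations commute with the two lock binders by~\eqref{eq:nat}, and
  with the other formers by definition. It remains to consider variables.
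  If $x\in\Theta$, then $\sigma_\Theta(x)$ is an $\eta$-expansion of $x$,
  so only the keys change. Otherwise, induction on $\Theta$ gives
  $\sigma_\Theta(x)=\lambda s_m\dots\lambda s_1.\,
  \sigma(x)[\kappa_{\vec s}]$, where $\Theta$ has $m$ locks. So, by
  $\beta$,
  \[
    x\key{j_1,\dots,j_l,\vec k}[\sigma_\Theta]
    \equiv\sigma(x)[\kappa_{\vec k'}]\,(j_l')\cdots(j_1').
  \]
  Taking $\sigma(x)=x(t_n)\cdots(t_1)$ gives~\eqref{eq:counit}. Taking
  $\sigma(y)=b$ gives~\eqref{eq:subst}, and $\sigma(x)=x$ gives the clause
  for the other variables. Taking $\sigma(i)=\lambda i.\,i$ and
  $\sigma(x)=\lambda i.\,x$ gives~\eqref{eq:unit} after one more
  $\beta$-step.
\end{proof}

\begin{corollary}\label{cor:typed}
  In the exponential calculus, let $\Gamma\vdash A:\U$ and
  $\Gamma,a:A,\lk\vdash C:\U$ be arbitrary, and put
  $H=\prd{t:\T}A[\ev_t]$. Then $\Phi$ and $\Psi$ are judgementally inverse
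  maps between $\surd\prd{a:H}C$ and $\prd{a:A}\surd C$.
\end{corollary}
\begin{proof}
  The contexts in~\eqref{eq:contexts} coincide once $h$ is renamed to $a$,
  and $\hat a\equiv a$. We repeat the proof of
  Proposition~\ref{prop:adj} with both translations the identity. In
  place of Lemma~\ref{lem:table}, note that the counit at $k$, followed by
  $[a(k)/a]$ if $a$ is present, takes $\surd(C;\id)$ to $\surd(C;\ev_k)$
  and $\clo(b;\id)$ to $\clo(b;\ev_k)$. Then \textsc{elim} and
  \textsc{beta} return $C$ and $b$, because $\lambda k.\ev_k\equiv\id$.
  Thus the maps are well typed, and~\eqref{eq:swap} says that they
  exchange $\lock{}\lambda a.\,b$ and $\lambda a.\,\lock{}b$. By $\eta$,
  every element has the required form.
\end{proof}

The repair has two costs. Locks now depend on the presence of
$\Pi$-types, and moving a substitution under a lock binder is an equation
rather than a step in a recursion. We make no claim about normalisation.

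\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
  As far as substitution is concerned, $\surd(A;-)$ and $\clo(a;-)$ are
  ordinary function symbols and $\mathsf{open}$ is an ordinary binder.
  Hence $e[\sigma][\tau]=e[\sigma\tau]$. We run the usual three inductions
  on derivations, in the order stated. The cases for the base theory are
  unchanged.

  For substitution, apply $\tau:\Gamma'\to\Gamma$ to an instance of a new
  rule, extending $\tau$ by $i/i$ where necessary. Leave the premises over
  $\Delta$, $\Delta'$ and $\Delta^\T$ as they are. Apply the inductive
  hypothesis to the premises over $\Gamma$ and $\Gamma,i:\T$. This yields
  an instance of the same rule with $\sigma\tau$ in place of $\sigma$. Its
  conclusion is exactly the old conclusion with $\tau$ applied, because
  composition is associative and
  $(\lambda i.\sigma)\tau=\lambda i.(\sigma\tau)$. The argument for
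  weakening is the same.

  For equal substitutions, apply the inductive hypothesis to the
  components of $\sigma$ in \textsc{form} and \textsc{intro}, and to $r$
  in \textsc{elim}. Then use the corresponding congruence rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
  We use induction on $\Delta$, the empty case being trivial. Consider a
  new entry $x:A$. By Lemma~\ref{lem:subst}, $A[\ev_t]$ is a type, so
  $x:\prd{t:\T}A[\ev_t]$ is a valid entry, and $x(i):A[\ev_i]$. The term
  $\lambda i.\,\sigma(x)$ has type
  \[
    \prd{i:\T}A[\sigma]
    \equiv\prd{i:\T}A[\ev_i\,(\lambda i.\sigma)]
    =\bigl(\prd{t:\T}A[\ev_t]\bigr)[\lambda i.\sigma],
  \]
  by the inductive hypothesis and the last part of
  Lemma~\ref{lem:subst}. At $x$, the two required equations read
  $(\lambda i.\,\sigma(x))(i)\equiv\sigma(x)$ and
  $\lambda i.\,x(i)\equiv x$. These are $\beta$ and $\eta$ for functions.
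\end{proof}

\end{document}
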